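\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\G}{\mathbb{G}}

\begin{document}

\title[Square-root cliques in dense inhomogeneous random graphs]
{A short proof of the square-root law for cliques in dense inhomogeneous random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graphon $W\colon[0,1]^2\to[0,1]$ determines a random graph $\G(n,W)$. McKinley showed that its clique number is $\Theta(\sqrt n)$ when $W$ reaches $1$ at finitely many points of the diagonal and falls off linearly around them. We give a self-contained proof of about one page. The upper bound compares a clique with one of its spanning stars, and the lower bound comes from the greedy algorithm. The same two steps give the order of the clique number in two examples that McKinley left open. We also show that the theorem is false unless its derivative hypothesis is understood uniformly in the direction.
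\end{abstract}

\maketitle

\section{Introduction}

The \emph{clique number} $\omega(G)$ of a graph $G$ is the largest size of a set of pairwise adjacent vertices. For the Erd\H{o}s--R\'enyi random graph $G_{n,p}$ with $p\in(0,1)$ fixed, Grimmett and McDiarmid \cite{GM75} and Matula \cite{Ma76} proved that
\[
\omega(G_{n,p})=(1+o(1))\frac{2\log n}{\log(1/p)}
\]
asymptotically almost surely (a.a.s.), that is, with probability tending to $1$ as $n\to\infty$.

The theory of graph limits \cite{LS06} provides a model in which the edge probabilities vary. A \emph{graphon} is a symmetric measurable function $W\colon[0,1]^2\to[0,1]$. In the \emph{$W$-random graph} $\G(n,W)$, the vertices $1,\dots,n$ receive independent uniform labels $x_1,\dots,x_n\in[0,1]$. Given the labels, each pair $ij$ is independently an edge with probability $W(x_i,x_j)$. Dole\v{z}al, Hladk\'y, and M\'ath\'e \cite{DHM17} showed that if $W$ is essentially bounded away from $0$ and $1$, then the clique number is a.a.s.\ $(1+o(1))\kappa(W)\log n$ for an explicit constant $\kappa(W)$. For rank-1 models with weights bounded away from $1$, Bogerd, Castro, and van der Hofstad \cite{BCH20} proved concentration on two values.

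McKinley \cite{McK19} studied the much larger cliques that appear when $W$ approaches $1$ on the diagonal. Our purpose is to give a short proof of the main theorem of that paper. Throughout, neighborhoods are relative to $[0,1]^2$, and $\|\cdot\|$ is the Euclidean norm.

\begin{theorem}[McKinley {\cite[Thm.~1.5]{McK19}}]\label{thm:main}
Let $W$ be a graphon that takes the value $1$ at $(a_1,a_1),\dots,(a_s,a_s)$, where $s\ge1$, and that is essentially bounded away from $1$ near every other point of the diagonal. Suppose that the directional difference quotients at these $s$ points are uniformly bounded away from $0$ and $-\infty$: there are $c,C,h_0>0$ such that
\begin{equation}\label{eq:hyp}
-C\le\frac{W\big((a_i,a_i)+hd\big)-W(a_i,a_i)}{h}\le -c
\end{equation}
for all $i$, all $0<h<h_0$, and all unit vectors $d$ with $(a_i,a_i)+hd\in[0,1]^2$. Then a.a.s.\ $\omega(\G(n,W))=\Theta(\sqrt n)$.
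\end{theorem}

The wording of the hypothesis needs a comment. In \cite{McK19}, the uniform bounds are placed on the directional derivatives, and the proof then treats them as valid throughout a neighborhood of each $(a_i,a_i)$. (See the proofs of Theorem~1.5 and Lemmas~3.5 and~3.6 there.) Condition \eqref{eq:hyp} spells out this uniformity, without requiring the derivatives to exist. One might instead read the hypothesis as allowing $h_0$ to depend on $d$. Under that reading the theorem is false: the appendix gives counterexamples to both the upper and the lower bound. The distinction disappears if $W$ is Lipschitz on a neighborhood of each $(a_i,a_i)$, since the quotients are then equicontinuous in $d$, and so converge uniformly whenever they converge pointwise.

The only earlier proof we know of is the original one. It first treats the model graphons $(1-x)^r(1-y)^r$, and then transfers the result to $W$ by two coupling lemmas, one for partitions into subgraphons and one for local domination. These in turn use estimates for the number of labels in a set, a separate $O(\log n)$ bound away from the points $a_i$, and the concentration theorem of \cite{DHM17}.

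We work directly with $W$ and need none of these steps. The key observation is that the upper bound does not have to distinguish the points $a_i$ from the rest of the diagonal. Near \emph{every} diagonal point, $1-W(x,y)$ is at least a constant times $|x-y|$. This weak estimate is enough once we bound the probability of a clique in terms of a star, for which the integral factors. For the lower bound, we run the greedy algorithm on the vertices with labels near $a_1$.

Some ingredients are borrowed. The use of the first moment, of compactness of the diagonal, and of a window of width about $n^{-1/2}$ around $a_1$ all follow \cite{McK19}. The analysis of the greedy algorithm on random graphs goes back to \cite{GM75}. The comparison with stars is an elementary relative of the generalized H\"older inequality \cite{Fi92}, a standard tool for bounding subgraph densities.

The proof works equally well for other rates of decay.

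\begin{theorem}\label{thm:power}
Let $W$ be a graphon and let $r>0$.
\begin{enumerate}
\item[(i)] If each point of the diagonal has a neighborhood on which $1-W(x,y)\ge\gamma|x-y|^r$ almost everywhere, for some $\gamma>0$, then a.a.s.\ $\omega(\G(n,W))=O(n^{r/(r+1)})$.
\item[(ii)] If $1-W(x,y)\le C\|(x,y)-(a,a)\|^r$ on a neighborhood of some point $(a,a)$, for some $C>0$, then a.a.s.\ $\omega(\G(n,W))=\Omega(n^{r/(r+1)})$.
\end{enumerate}
\end{theorem}

Part (ii) is \cite[Thm.~1.8]{McK19}, while part (i) appears to be new. Two graphons that equal $1$ at infinitely many diagonal points are singled out in \cite[Sec.~5]{McK19}. For the first, the clique number is shown there to be $n^{1/2+o(1)}$. For the second, finding its order is posed as a problem. We determine the order in both cases.

\begin{proposition}\label{prop:infinite}
The following hold a.a.s.
\begin{enumerate}
\item[(i)] If $W(x,y)=1-|x-y|$, then $\omega(\G(n,W))=\Theta(\sqrt n)$.
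\item[(ii)] If $W(x,y)=(1-g(x))(1-g(y))$, where $g(x)=x\sin^2(1/x)$ and $g(0)=0$, then $\omega(\G(n,W))=\Theta(n^{2/3})$.
\end{enumerate}
\end{proposition}

The whole proof of Theorem~\ref{thm:main} is contained in Sections~\ref{sec:prelim} and~\ref{sec:sqrt}. Section~\ref{sec:power} proves Theorem~\ref{thm:power}, Section~\ref{sec:infinite} proves Proposition~\ref{prop:infinite}, and the appendix contains the counterexamples.

\section{Preliminaries}\label{sec:prelim}

We need one lemma for each bound. In both, $W$ is an arbitrary graphon and $k,n$ are positive integers. For an interval $J\subseteq[0,1]$, let $\omega_J$ be the size of the largest clique of $\G(n,W)$ whose labels all lie in $J$.

\begin{lemma}\label{lem:star}
If $\int_J W(x,y)^{k/2}\,dy\le\frac{k}{6n}$ for almost every $x\in J$, then $\Pr[\omega_J>k]\le n2^{-k}$.
\end{lemma}

\begin{proof}
For $y_0,\dots,y_k\in J$, let $P=\prod_{i<j}W(y_i,y_j)$ be the probability that vertices with these labels form a clique. Let $S_i=\prod_{j\ne i}W(y_i,y_j)$ be the probability of the star centered at $i$. Each edge lies in two stars, so $P^2=S_0\cdots S_k\le(\max_i S_i)^k$, and hence $P\le\sum_i S_i^{k/2}$. Integrating,
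\[
\int_{J^{k+1}}P\le(k+1)\int_J\Big(\int_J W(x,y)^{k/2}\,dy\Big)^kdx\le(k+1)\Big(\frac{k}{6n}\Big)^k .
\]
Since $(k+1)\binom n{k+1}=n\binom{n-1}k\le n(en/k)^k$, a union bound over all sets of $k+1$ vertices gives $\Pr[\omega_J>k]\le n(e/6)^k\le n2^{-k}$.
\end{proof}

\begin{lemma}\label{lem:greedy}
If $I\subseteq[0,1]$ is an interval of length at least $\frac{4k}n$, and $1-W\le\frac1{2k}$ almost everywhere on $I^2$, then $\Pr[\omega_I<k]\le 2/k$.
\end{lemma}

\begin{proof}
Reveal the vertices one at a time, each with its label and its edges to earlier vertices. Keep a vertex if its label is in $I$ and it is adjacent to all vertices kept so far. The kept vertices form a clique. As long as fewer than $k$ have been kept, the next vertex is kept with conditional probability at least
\[
\frac{4k}n\Big(1-\frac1{2k}\Big)^k\ge\frac{2k}n .
\]
Thus $\Pr[\omega_I<k]\le\Pr[X<k]$, where $X$ is binomial with parameters $n$ and $2k/n$. As $X$ has mean $2k$ and variance at most $2k$, Chebyshev's inequality gives $\Pr[X<k]\le 2/k$.
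\end{proof}

\section{$W$-random graphs with clique number of order $\sqrt n$}\label{sec:sqrt}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Upper bound.} Every $a\in[0,1]$ lies in a relatively open interval $J\subseteq[0,1]$ such that, for some $\gamma>0$,
\begin{equation}\label{eq:diag}
1-W(x,y)\ge\gamma|x-y|\qquad\text{for almost every }(x,y)\in J^2 .
\end{equation}
If $a$ is one of the $a_i$, this follows from \eqref{eq:hyp}, because $|x-y|\le2\|(x,y)-(a,a)\|$. Otherwise it holds because $W$ is essentially bounded away from $1$ near $(a,a)$ and $|x-y|\le1$. By compactness, finitely many such intervals $J_1,\dots,J_m$ cover $[0,1]$, and we may use the same $\gamma$ for all of them.

Let $k=\lceil5\sqrt{n/\gamma}\,\rceil$. For each $j$ and almost every $x\in J_j$, \eqref{eq:diag} and $1-u\le e^{-u}$ give
\[
\int_{J_j}W(x,y)^{k/2}\,dy\le\int_{-\infty}^{\infty}e^{-\gamma k|t|/2}\,dt=\frac4{\gamma k}\le\frac k{6n}.
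\]
By Lemma~\ref{lem:star}, with probability at least $1-mn2^{-k}=1-o(1)$,
\[
\omega(\G(n,W))\le\omega_{J_1}+\dots+\omega_{J_m}\le mk=O(\sqrt n).
\]

\emph{Lower bound.} Now let $k=\lfloor\frac14\sqrt{n/C}\rfloor$. For large $n$, choose an interval $I\subseteq[0,1]$ of length $4k/n$ that contains $a_1$. Every point of $I^2$ is within distance $8k/n<h_0$ of $(a_1,a_1)$, so \eqref{eq:hyp} gives
\[
1-W\le\frac{8Ck}n\le\frac1{2k}\qquad\text{on }I^2 .
\]
By Lemma~\ref{lem:greedy}, $\omega(\G(n,W))\ge k=\Omega(\sqrt n)$ with probability at least $1-2/k=1-o(1)$.
\end{proof}

\section{$W$-random graphs with clique number of order $n^\alpha$}\label{sec:power}

For other exponents, only the choice of $k$ changes.

\begin{proof}[Proof of Theorem~\ref{thm:power}]
For (i), cover $[0,1]$ by intervals $J_1,\dots,J_m$ such that the assumed inequality holds almost everywhere on each $J_j^2$, with a common $\gamma$. For almost every $x\in J_j$,
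\[
\int_{J_j}W(x,y)^{k/2}\,dy\le\int_{-\infty}^\infty e^{-\gamma k|t|^r/2}\,dt=Ak^{-1/r},
\]
where $A<\infty$ depends only on $\gamma$ and $r$. This is at most $k/(6n)$ for $k=\lceil(6An)^{r/(r+1)}\rceil$. By Lemma~\ref{lem:star}, the clique number is a.a.s.\ at most $mk$.

For (ii), let $k$ be the largest integer with $2C8^rk^{r+1}\le n^r$, so that $k=\Theta(n^{r/(r+1)})$. For large $n$, choose an interval $I\subseteq[0,1]$ of length $4k/n=o(1)$ that contains $a$. Then $1-W\le C(8k/n)^r\le1/(2k)$ on $I^2$. By Lemma~\ref{lem:greedy}, the clique number is a.a.s.\ at least $k$.
\end{proof}

For example, the graphon $U_r(x,y)=(1-x^r)(1-y^r)$ satisfies
\[
|x-y|^r\le\max(x,y)^r\le1-U_r(x,y)\le x^r+y^r\le2\|(x,y)\|^r .
\]
So a.a.s.\ $\omega(\G(n,U_r))=\Theta(n^{r/(r+1)})$, which recovers \cite[Thm.~1.7]{McK19}.

\section{Graphons that reach 1 at infinitely many points}\label{sec:infinite}

Lemma~\ref{lem:star} places no restriction on the number of points at which $W=1$, and this is what lets us treat the two remaining examples.

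\begin{proof}[Proof of Proposition~\ref{prop:infinite}]
Part (i) is Theorem~\ref{thm:power} with $r=1$ and $a=0$.

In part (ii), $g$ is smooth near $1/\pi$ and has a double zero there. Since $1-W(x,y)\le g(x)+g(y)$, the lower bound follows from Theorem~\ref{thm:power}(ii) with $r=2$ and $a=1/\pi$.

For the upper bound, we use $W(x,y)\le e^{-g(y)}$ and substitute $u=1/y$ to get
\[
\int_0^1W(x,y)^{k/2}\,dy\le\int_1^\infty\exp\Big(-\frac{k\sin^2u}{2u}\Big)\frac{du}{u^2}.
\]
Split $[1,\infty)$ into the pieces on which $|u-j\pi|\le\pi/2$, for $j=0,1,2,\dots$. On the $j$th piece, $|\sin u|\ge|u-j\pi|/2$ and $(j+1)/2\le u\le4(j+1)$. The integral is therefore at most
\[
\sum_{j\ge0}\frac4{(j+1)^2}\int_{-\infty}^\infty\exp\Big(-\frac{kt^2}{32(j+1)}\Big)dt
=\frac{4\sqrt{32\pi}}{\sqrt k}\sum_{j\ge0}\frac1{(j+1)^{3/2}}=\frac A{\sqrt k}
\]
for an absolute constant $A$. Now apply Lemma~\ref{lem:star} with $J=[0,1]$ and $k=\lceil(6An)^{2/3}\rceil$.
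\end{proof}

\appendix
\section{Uniformity in the direction}

Here we show that $h_0$ in \eqref{eq:hyp} cannot be allowed to depend on $d$. Directional derivatives do not detect a change to $W$ inside a cusp along the diagonal, but the clique number does. Write $M=\max(x,y)$, let
\[
B=\{(x,y)\in[0,1]^2:0<|x-y|\le M^{4/3}\},
\]
and define two graphons by
\[
W^-(x,y)=\begin{cases}0&\text{on }B,\\1-M&\text{off }B,\end{cases}
\qquad\qquad
W^+(x,y)=\begin{cases}1-M^4&\text{on }B,\\1-M&\text{off }B.\end{cases}
\]

\begin{proposition}
Both $W^-$ and $W^+$ equal $1$ at $(0,0)$ and are bounded away from $1$ near every other point. Their derivatives at $(0,0)$ exist in all directions pointing into $[0,1]^2$, and lie in $[-1,-1/\sqrt2\,]$. Nevertheless, a.a.s.,
\[
\omega(\G(n,W^-))\le3n^{2/5}\qquad\text{and}\qquad\omega(\G(n,W^+))\ge\lfloor n^{2/3}/32\rfloor .
\]
\end{proposition}

\begin{proof}
The first assertion holds because $(0,0)\notin B$ and $W^\pm\le1-M^4$. Let $d=(d_1,d_2)$ be a unit vector with $d_1,d_2\ge0$. If $d_1=d_2$, then $hd$ is never in $B$. If $d_1\ne d_2$, then $hd\notin B$ as soon as $h^{1/3}<|d_1-d_2|$. In both cases $W^\pm(hd)=1-h\max(d_1,d_2)$ for all small $h>0$, which gives the second assertion.

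In $\G(n,W^-)$, with probability at least $1-n^{-1/5}$, the labels are distinct and all exceed $n^{-6/5}$. If $x<y$ are the labels of adjacent vertices, then $y-x>y^{4/3}$, so by the mean value theorem
\[
x^{-1/3}-y^{-1/3}\ge\frac{y-x}{3y^{4/3}}>\frac13 .
\]
Thus $x\mapsto x^{-1/3}$ sends the labels of a clique to points of $[1,n^{2/5}]$ that are more than $1/3$ apart. There can be at most $3n^{2/5}$ such points.

For $W^+$, let $n$ be large, and put $t=n^{-1/6}$, $I=[t,t+t^2]$, and $k=\lfloor n^{2/3}/32\rfloor$. The length of $I$ is $n^{-1/3}\ge4k/n$. Distinct $x,y\in I$ satisfy $|x-y|\le t^2\le M^{4/3}$, so $(x,y)\in B$ and $1-W^+(x,y)\le(2t)^4\le1/(2k)$. Lemma~\ref{lem:greedy} now gives a clique of size $k$ a.a.s.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BCH20}
K.~Bogerd, R.~M. Castro, and R.~van der Hofstad, \emph{Cliques in rank-1 random graphs: the role of inhomogeneity}, Bernoulli \textbf{26} (2020), 253--285.

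\bibitem{DHM17}
M.~Dole\v{z}al, J.~Hladk\'y, and A.~M\'ath\'e, \emph{Cliques in dense inhomogeneous random graphs}, Random Structures Algorithms \textbf{51} (2017), 275--314.

\bibitem{Fi92}
H.~Finner, \emph{A generalization of H\"older's inequality and some probability inequalities}, Ann. Probab. \textbf{20} (1992), 1893--1901.

\bibitem{GM75}
G.~R. Grimmett and C.~J.~H. McDiarmid, \emph{On colouring random graphs}, Math. Proc. Cambridge Philos. Soc. \textbf{77} (1975), 313--324.

\bibitem{LS06}
L.~Lov\'asz and B.~Szegedy, \emph{Limits of dense graph sequences}, J. Combin. Theory Ser. B \textbf{96} (2006), 933--957.

\bibitem{Ma76}
D.~W. Matula, \emph{The largest clique size in a random graph}, Technical report, Department of Computer Science, Southern Methodist University, 1976.

\bibitem{McK19}
G.~McKinley, \emph{Super-logarithmic cliques in dense inhomogeneous random graphs}, arXiv:1903.01495 (2019).

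\end{thebibliography}

\end{document}
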